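\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[Optimal local energy decay in one dimension]{Optimal local energy decay for a one dimensional wave equation with rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the wave equation $\beta\partial_t^2w=\partial_x(\alpha\partial_xw)$ on the line. When the impedance $Z=\sqrt{\alpha\beta}$ varies only on an interval of travel time $T$, and $\log Z$ has total variation at most $V$, we determine, for every time, the largest fraction of the energy that can remain in the interval. The optimal exponential decay rate is $T^{-1}\log\coth(V/4)$. We also find the optimal rate when the variation is dominated by a given measure, which need not be finite or compactly supported, and we characterize the measures for which this rate is positive. For an arbitrary impedance of bounded variation we prove uniform local energy decay, with the sharp power when the variation has polynomial tails.
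\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{s:intro}

The subject of this paper is the optimal rate of local energy decay for the initial value problem
\begin{equation}\label{wave}
\begin{cases}
\beta(x)\partial_t^2w-\partial_x(\alpha(x)\partial_xw)=0,\qquad (x,t)\in\R\times(0,\infty),\\
w(\cdot,0)=w_0\in H^1(\R),\qquad \partial_tw(\cdot,0)=w_1\in L^2(\R),\\
\supp w_0,\ \supp w_1\subseteq(-R,R).
\end{cases}
\end{equation}
Our only standing assumption is that $\alpha$ and $\beta$ are measurable and bounded above and below by positive constants.

Let $H=-\beta^{-1}\partial_x\alpha\partial_x$ be the self-adjoint operator on $\mathcal H=L^2(\R;\beta\,dx)$ defined by the form $\int\alpha|\partial_xu|^2dx$ on $H^1(\R)$. The solution of \eqref{wave} is $w(t)=\cos(tH^{1/2})w_0+H^{-1/2}\sin(tH^{1/2})w_1$. Its energy in an interval $I$ is
\[
E_I(t)=\int_I\big(\beta|\partial_tw|^2+\alpha|\partial_xw|^2\big)dx,
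\]
and the total energy $E=E_\R(t)$ is conserved. The \emph{impedance} and the \emph{travel time coordinate} are
\[
Z=\sqrt{\alpha\beta},\qquad y(x)=\int_0^x\sqrt{\beta/\alpha}.
\]
We write $\Var(\log Z;J)$ for the essential variation of $\log Z$ on an open set $J$. It is unchanged by the bi-Lipschitz change of variable $x\mapsto y$.

Suppose $Z$ has limits $Z_\pm$ at $\pm\infty$. We say that \emph{decay holds at rate $c$} if for every $R$ there is $C$ such that all solutions of \eqref{wave} obey
\begin{equation}\label{LED}
\|w(t)-w_\infty\|_{H^1(-R,R)}+\|\partial_tw(t)\|_{L^2(-R,R)}\le Ce^{-ct}E^{1/2},\qquad t\ge0,
\end{equation}
where
\begin{equation}\label{winfty}
w_\infty=\frac1{Z_-+Z_+}\int_\R w_1\beta\,dx.
\end{equation}
Datchev and Shapiro \cite{DS} proved that decay holds at some unspecified rate $c>0$ if $\alpha$ and $\beta$ both have bounded variation (BV) and are constant outside a bounded interval. Our first theorem needs a hypothesis only on the product $\alpha\beta$, and gives the best possible bound at every time. For $n=0,1,2,\dots$, put
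\[
\Gamma_n(V)=\max\big\{(\tanh a)^{2\lceil n/2\rceil}(\tanh b)^{2\lfloor n/2\rfloor}:\ a,b\ge0,\ a+b=V/2\big\},
\]
with $0^0=1$. Since $\tanh$ and $\log\tanh$ are concave on $(0,\infty)$,
\begin{equation}\label{Gamma}
\Gamma_n(V)=\tanh^{2n}(V/4)\quad\text{for even }n,\qquad \Gamma_n(V)\le4\tanh^{2n}(V/4)\quad\text{for all }n.
\end{equation}

\begin{theorem}\label{t:sharp}
Let $I$ be a compact interval, with travel time $T=\int_I\sqrt{\beta/\alpha}\,dx>0$. Suppose that $Z$ is constant on each component of $\R\setminus I$, and that $\Var(\log Z;\R)\le V$, where $0<V<\infty$.
\begin{enumerate}
\item[(a)] If $w_0$ and $w_1$ are supported in $I$, then
\begin{equation}\label{sharp}
E_I(t)\le\Gamma_{\lfloor t/T\rfloor}(V)\,E,\qquad t\ge0.
\end{equation}
\item[(b)] For every $V$, $T$ and $t$, the constant in \eqref{sharp} is the smallest possible, even if $\alpha=\beta$ is required to be a step function equal to $1$ outside $I$.
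\item[(c)] Decay holds at the rate
\begin{equation}\label{rate}
c=\frac1T\log\coth\frac V4.
\end{equation}
If $\alpha=\beta=e^{V/2}$ on $I$ and $\alpha=\beta=1$ elsewhere, it holds at no larger rate.
\end{enumerate}
\end{theorem}

For example, each round trip time $2T$ multiplies the local energy by at most $\tanh^4(V/4)$. Inserting \eqref{sharp} and \eqref{Gamma} into the identity $-i\lambda(H-\lambda^2)^{-1}=\int_0^\infty e^{i\lambda t}\cos(tH^{1/2})\,dt$, valid for $\imag\lambda>0$, we obtain an explicit counterpart of the resolvent estimate \cite[Theorem 1.2]{DS}.

\begin{corollary}
In the setting of Theorem \ref{t:sharp}, $\lambda\mathbf 1_I(H-\lambda^2)^{-1}\mathbf 1_I$ continues holomorphically to $\imag\lambda>-c$. Its norm on $\mathcal H$ is at most $2\coth(V/4)/(c+\imag\lambda)$ there.
\end{corollary}

Next we allow the variation to be infinite and to have unbounded support. Given a $\sigma$-finite Borel measure $\mu\ge0$ on $\R$, let $\mathcal M(\mu)$ be the class of pairs $(\alpha,\beta)$ such that $\Var(\log Z;J)\le\mu(J)$ for every open interval $J$ of the $y$-axis. Call $c>0$ \emph{admissible} if there are $y_0\in\R$ and a measurable $\theta:\R\setminus\{y_0\}\to[0,\infty)$ with
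\begin{equation}\label{theta}
\theta(y)=\mu(J_y)+2c\int_{J_y}\sinh\theta(z)\,dz,\qquad
J_y=\begin{cases}(-\infty,y),&y<y_0,\\(y,\infty),&y>y_0.\end{cases}
\end{equation}
Let $c_*(\mu)\in[0,\infty]$ be the supremum of the admissible numbers, or zero if there are none.

\begin{theorem}\label{t:measure}
The number $c_*(\mu)$ is the optimal decay rate for $\mathcal M(\mu)$, in the following sense.
\begin{enumerate}
\item[(a)] If $0<c<c_*(\mu)$, then decay holds at rate $c$ for every pair in $\mathcal M(\mu)$.
\item[(b)] If $c>c_*(\mu)$, then decay at rate $c$ fails for some pair in $\mathcal M(\mu)$.
\item[(c)] Put $N(y)=\min\{\mu(-\infty,y),\mu(y,\infty)\}$. Then $c_*(\mu)>0$ if and only if
\begin{equation}\label{criterion}
\int_\R e^{\ep|y|}\sinh N(y)\,dy<\infty\qquad\text{for some }\ep>0.
\end{equation}
\end{enumerate}
\end{theorem}

For finite $\mu$, condition \eqref{criterion} says that $\mu$ has exponentially small tails. It also admits impedances of infinite variation, such as $\log Z=\mathbf 1_{\{|y|<1\}}\sin\log|y|$. Parts (b) and (c) concern the whole class $\mathcal M(\mu)$, and an individual member may decay faster. We make no claim at the endpoint $c=c_*(\mu)$.

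Our last theorem covers every BV impedance. Let $\mathcal E_R(t)$ be the supremum of $E_{(-R,R)}(t)/E$ over the nonzero solutions of \eqref{wave}.

\begin{theorem}\label{t:tails}
If $\Var(\log Z;\R)<\infty$, then $\mathcal E_R(t)\to0$ as $t\to\infty$, for every $R$. If also
\begin{equation}\label{tail}
\Var(\log Z;\{|x|>L\})=O(L^{-\delta}),\qquad L\to\infty,
\end{equation}
for some $\delta>0$, then $\mathcal E_R(t)=O(t^{-2\delta})$. For every $\delta>0$ there are BV coefficients which obey \eqref{tail} and have $\limsup_{t\to\infty}t^{2\delta}\mathcal E_1(t)>0$.
\end{theorem}

Besides \cite{DS}, the closest earlier work is that of Arnold, Geevers, Perugia and Ponomarev \cite{AGPP}, who found two explicit rates for Lipschitz coefficients that are constant outside an interval. With $\gamma_0=\frac T2\|\partial_y\log Z\|_{L^\infty}$, their first rate is at most $\frac{\gamma_0}{2T}e^{-2\gamma_0}$. Taking $V=\Var(\log Z;\R)\le2\gamma_0$, the rate \eqref{rate} is at least $\frac2Te^{-\gamma_0}$. Their second rate requires a smallness condition, and by Cauchy--Schwarz it is at most $T^{-1}\log(1/V)$, whereas \eqref{rate} exceeds $T^{-1}\log(4/V)$. The method of \cite{DS} was extended to compactly supported measure potentials in \cite{LS}. For higher dimensions, where the decay is in general only logarithmic, see \cite{JMSY} and its references.

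The total variation governs several related one dimensional problems. Visser \cite{Vi} bounded reflection coefficients at real frequencies by the hyperbolic tangent of a variation. Beli, Ignat and Zuazua \cite{BIZ} found a sharp variation threshold for dispersion, and Graham and Sauter \cite{GS} proved Helmholtz bounds that are exponential in the variation. See also \cite{CoZ} for a string damped at one end. Some regularity is needed, since H\"older coefficients can trap waves \cite{CaZ}. On the other hand, observability holds under an integral Zygmund condition \cite{FZ}, which exploits cancellations that the variation does not detect.

Our proofs are carried out in the time domain. We give different weights to the right-moving and left-moving energies, as in \cite{AGPP}. The weights obey a Riccati inequality, an idea due to Bastin and Coron \cite{BC} in the stabilization of $2\times2$ hyperbolic systems. The new step behind \eqref{sharp} is to cut space-time along characteristics and use a different solution of the Riccati equation in each piece.

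Section \ref{s:review} reviews the first order form of \eqref{wave}, and Section \ref{s:weight} contains the weighted estimate. We prove Theorem \ref{t:sharp} in Section \ref{s:sharp}, and Theorems \ref{t:measure} and \ref{t:tails} in Section \ref{s:decay}. Two auxiliary lemmas are proved in the appendices.

\section{Review of the first order system}\label{s:review}

From now on we work in the coordinate $y$. A prime denotes $\partial_y$, and intervals are intervals of the $y$-axis. The equation becomes $Z\partial_t^2w=(Zw')'$. Every measurable $Z$ with positive upper and lower bounds occurs, since we may take $\alpha=\beta=Z$. Put
\[
f=\sqrt{Z/2}\,(\partial_tw-w'),\qquad g=\sqrt{Z/2}\,(\partial_tw+w'),\qquad\text{so that}\quad E_J(t)=\int_J(|f|^2+|g|^2)\,dy.
\]
Then $(\partial_tw,Zw')=B(f,g)$ and $\partial_t(f,g)=A(f,g)$, where
\[
B=\frac1{\sqrt2}\begin{pmatrix}Z^{-1/2}&Z^{-1/2}\\-Z^{1/2}&Z^{1/2}\end{pmatrix},\qquad
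D=\begin{pmatrix}0&\partial_y\\\partial_y&0\end{pmatrix},\qquad A=B^*DB.
\]
As $B$ is bounded and boundedly invertible, $A$ is skew-adjoint on $L^2(\R;\C^2)$ with domain $B^{-1}H^1$.

We call $(f,g)=e^{tA}(f_0,g_0)$ a solution for any data in $L^2$, and a \emph{strong} solution for data in the domain of $A$. Data supported in a compact interval come from a pair $(w_0,w_1)$ supported there exactly when
\begin{equation}\label{mean}
\int Z^{-1/2}(g_0-f_0)\,dy=0.
\end{equation}
Our upper bounds will not use \eqref{mean}. It is enough to prove them for strong solutions, because $B^{-1}C_0^\infty(J)$ is dense in $L^2(J)$ for any open interval $J$.

For a strong solution, $(v_1,v_2)=B(f,g)$ lies in $C(\R;H^1)\cap C^1(\R;L^2)$. Hence the flux $|f|^2-|g|^2=-2\real v_1\bar v_2$ is continuous, and
\[
\partial_t(|f|^2+|g|^2)+\partial_y(|f|^2-|g|^2)=0.
\]
It follows that the speed of propagation is at most one. Where $Z$ is $C^1$, the system reads
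\begin{equation}\label{system}
(\partial_t+\partial_y)f=qg,\qquad(\partial_t-\partial_y)g=-qf,\qquad q=\tfrac12(\log Z)'.
\end{equation}
If $Z$ is a step function and $\frac12\log Z$ jumps by $a$ at a point, the one-sided limits there obey
\begin{equation}\label{jump}
f_+=f_-\cosh a+g_-\sinh a,\qquad g_+=f_-\sinh a+g_-\cosh a.
\end{equation}
Thus a wave arriving from either side is reflected with amplitude $\pm\tanh a$ and transmitted with amplitude $1/\cosh a$.

Suppose $Z$ is constant on each side of $[0,T]$. Call a state \emph{outgoing} if $f=0$ on $y<0$ and $g=0$ on $y>T$. By \eqref{system}, outgoing states remain outgoing. The part of such a state outside $[0,T]$ moves away by translation, and never affects the solution in $[0,T]$. Therefore the best constant $\mathcal N(t)$ in the bound $E_{[0,T]}(t)\le\mathcal N(t)E$, for data supported in $[0,T]$, satisfies
\begin{equation}\label{semigroup}
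\mathcal N(t)\le1,\qquad\mathcal N(t_1+t_2)\le\mathcal N(t_1)\mathcal N(t_2).
\end{equation}
In particular $\mathcal N$ is nonincreasing. This is the semigroup property of Lax and Phillips \cite{LP}.

The proofs of the next two lemmas are postponed to the appendices.

\begin{lemma}\label{l:approx}
If $Z_k\to Z$ almost everywhere, and the $\log Z_k$ are uniformly bounded, then the corresponding groups satisfy $e^{tA_k}\to e^{tA}$ strongly, for each $t$.
\end{lemma}

\begin{lemma}\label{l:limit}
Suppose $Z$ has limits at $\pm\infty$, and let $c>0$. If $\mathcal E_R(t)=O(e^{-2ct})$ for every $R$, then decay holds at rate $c$.
\end{lemma}

\section{Weighted energy estimate}\label{s:weight}

We begin with the Riccati condition on the weights; compare \cite{BC}.

\begin{lemma}\label{l:riccati}
Let $c\ge0$. Suppose that on some interval $Z$ and $r>0$ are $C^1$, and
\begin{equation}\label{riccati}
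r'\ge|q|\,|1-r^2|+2cr.
\end{equation}
Then, for $y$ in that interval, strong solutions satisfy
\[
(\partial_t+\partial_y)(r^{-1}|f|^2)+(\partial_t-\partial_y)(r|g|^2)\le-2c\,(r^{-1}|f|^2+r|g|^2).
\]
\end{lemma}

\begin{proof}
By \eqref{system}, the left side equals $-r'(|f/r|^2+|g|^2)+2q(1-r^2)\real(\bar gf/r)$. Now use $2|f/r||g|\le|f/r|^2+|g|^2$.
\end{proof}

For the rest of this section $Z$ is smooth and $\supp q\subseteq[0,T]$. Fix $S>\|q\|_{L^1}$ and put
\[
s(y)=\tfrac12\big(S-\|q\|_{L^1}\big)+\int_0^y|q|,\qquad a=s(T/2),\qquad b=S-a.
\]
Then $0<s<S$. The reflection $y\mapsto T-y$ interchanges $a$ and $b$, so we may assume $a\ge b$. For a parameter $d\in[b,\infty]$, with $\tanh\infty=1$, define
\[
p(d)=\max_{0\le z\le a}\tanh z\,\tanh(a+d-z),\qquad\tilde p(d)=\frac{\tanh b}{\tanh d}.
\]
By concavity of $\log\tanh$,
\begin{equation}\label{ratio}
z\mapsto\frac{\tanh z}{\tanh(z+d-b)}\quad\text{is nondecreasing on }(0,\infty).
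\end{equation}

\begin{proposition}\label{p:cells}
Let $n\ge1$ and $d\in[b,\infty]$. Put $(p_j,\tilde p_j)=(\tanh a,\tanh b)$ for $j=0$ and $j=n$, and $(p_j,\tilde p_j)=(p(d),\tilde p(d))$ for $0<j<n$. Then
\begin{equation}\label{product}
\mathcal N(nT)\le\prod_{j=1}^n\max\{p_{j-1}p_j,\ \tilde p_{j-1}\tilde p_j\}.
\end{equation}
\end{proposition}

\begin{proof}
Put $r_0=r_n=1$, and $r_j=\coth(a+d-s)$ for $0<j<n$. The definition of $p_j$ and \eqref{ratio} give
\begin{equation}\label{compare}
\tanh s\le p_jr_j\quad\text{on }[0,T/2],\qquad r_j\tanh(S-s)\le\tilde p_j\quad\text{on }[T/2,T].
\end{equation}
Define $\ell_0=1$ and $\ell_j=\ell_{j-1}/\max\{p_{j-1}p_j,\tilde p_{j-1}\tilde p_j\}$.

Cut the rectangle $[0,T]\times[0,nT]$ in the $(y,t)$-plane along both diagonals of each square $[0,T]\times[(j-1)T,jT]$. Let $\mathsf L_j$ and $\mathsf R_j$ be the left and right triangles of the $j$th square. The remaining cells $\mathsf D_0,\dots,\mathsf D_n$ are the parts of the rectangle where $|t-jT|+|y-T/2|<T/2$. Define weights by
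\[
(P,Q)=\begin{cases}
\ell_j\,(1/r_j,\ r_j)&\text{on }\mathsf D_j,\\
(\ell_{j-1}/p_{j-1})\,(\coth s,\ \tanh s)&\text{on }\mathsf L_j,\\
(\ell_{j-1}/\tilde p_{j-1})\,(\tanh(S-s),\ \coth(S-s))&\text{on }\mathsf R_j.
\end{cases}
\]
Each of $r_j$, $\tanh s$ and $\coth(S-s)$ solves $r'=|q||1-r^2|$. Take a strong solution with data supported in $[0,T]$. By Lemma \ref{l:riccati}, in each cell
\begin{equation}\label{div}
(\partial_t+\partial_y)(P|f|^2)+(\partial_t-\partial_y)(Q|g|^2)\le0.
\end{equation}

We integrate \eqref{div} over the cells and apply the divergence theorem, which is justified because $f,g\in H^1_{\rm loc}(\R^2)$. Every interior edge is a characteristic, so only one of the two terms has a flux through it. The term with $f$ flows from $\mathsf D_{j-1}$ into $\mathsf R_j$, and from $\mathsf L_j$ into $\mathsf D_j$. The term with $g$ flows from $\mathsf D_{j-1}$ into $\mathsf L_j$, and from $\mathsf R_j$ into $\mathsf D_j$. On these four edges, respectively, \eqref{compare} gives
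\begin{align*}
P_{\mathsf R_j}&\le\ell_{j-1}/r_{j-1}=P_{\mathsf D_{j-1}},&
P_{\mathsf D_j}&\le\ell_jp_j\coth s\le P_{\mathsf L_j},\\
Q_{\mathsf L_j}&\le\ell_{j-1}r_{j-1}=Q_{\mathsf D_{j-1}},&
Q_{\mathsf D_j}&\le\ell_j\tilde p_j\coth(S-s)\le Q_{\mathsf R_j}.
\end{align*}
So at each interior edge, the weighted flux entering the later cell is at most the weighted flux leaving the earlier one. Nothing enters through the sides of the rectangle, because $f=0$ at $y=0$ and $g=0$ at $y=T$. Summing over the cells yields $\ell_nE_{[0,T]}(nT)\le\ell_0E_{[0,T]}(0)$, which is \eqref{product}.
\end{proof}

\section{Sharp bound on the local energy}\label{s:sharp}

We now choose the parameter $d$ in Proposition \ref{p:cells}, and then show that the resulting bound is optimal.

\begin{proof}[Proof of Theorem \ref{t:sharp}(a)]
Translate so that $I$ corresponds to $0\le y\le T$. Mollifying $\log Z$, and then making an affine change of variable close to the identity, we approximate $Z$ as in Lemma \ref{l:approx} by smooth impedances with $\supp q\subseteq[0,T]$ and $\|q\|_{L^1}\le V/2$. Since $\Gamma_n$ is continuous and $\mathcal N$ is nonincreasing, it suffices to prove
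\begin{equation}\label{goal}
\mathcal N(nT)\le\Gamma_n(2S)
\end{equation}
in the setting of Proposition \ref{p:cells}. This is trivial for $n=0$. For $n=1$, \eqref{product} gives $\mathcal N(T)\le\tanh^2a\le\Gamma_1(2S)$.

\emph{Even $n$.} By \eqref{semigroup} and \eqref{Gamma} we need only treat $n=2$. Choose $d$ with $\tanh d=\tanh b/\tanh a$, so that $\tilde p(d)=\tanh a$. If $0\le z\le a$, then $S-z\ge b$, and \eqref{ratio} gives $\tanh(a+d-z)\le\tanh(S-z)/\tanh a$. Hence both $p(d)\tanh a$ and $\tilde p(d)\tanh b$ are at most
\[
\max_{0\le z\le S}\tanh z\,\tanh(S-z)=\tanh^2(S/2).
\]
Thus \eqref{product} gives $\mathcal N(2T)\le\tanh^4(S/2)=\Gamma_2(2S)$.

\emph{Odd $n\ge3$.} We have $p(b)<1=\tilde p(b)$ and $p(\infty)=\tanh a\ge\tanh b=\tilde p(\infty)$. By continuity we may choose $d$ so that $p(d)$ and $\tilde p(d)$ have a common value $p$. Then \eqref{product} reads
\begin{equation}\label{odd}
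\mathcal N(nT)\le p^{2n-2}\tanh^2a.
\end{equation}
If $d\ge a$, the maximum defining $p(d)$ is attained at $z=a$, so $p^2=p(d)\tilde p(d)=\tanh a\tanh b$. The right side of \eqref{odd} is then $\tanh^{n+1}a\,\tanh^{n-1}b\le\Gamma_n(2S)$.

If $d<a$, put $\kappa=(a-d)/2$ and $\sigma=d+\kappa=a-\kappa$. Now $p(d)=\tanh^2\sigma$. In terms of $h=\log\coth$, the equation $p(d)=\tilde p(d)$ says that $h(b)-h(d)=2h(\sigma)$. Write $h(z)=\int_z^\infty\omega$, where $\omega(z)=2/\sinh2z$. The ratio
\[
\frac{\omega(z+\kappa)}{\omega(z)}=\frac1{\cosh2\kappa+\sinh2\kappa\,\coth2z}
\]
increases with $z$. Let $\nu$ be its value at $z=\sigma$. Since $b\le d\le\sigma$ and $S-\sigma=b+\kappa$,
\[
h(S-\sigma)-h(\sigma)=\int_b^d\omega(z+\kappa)\,dz\le\nu\int_b^d\omega=2\nu\int_\sigma^\infty\omega\le2\int_\sigma^\infty\omega(z+\kappa)\,dz=2h(a).
\]
That is, $\tanh(S-\sigma)\ge\tanh\sigma\tanh^2a$. Using also $a\ge\sigma$, we find
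\[
\Gamma_n(2S)\ge\tanh^{n+1}\sigma\,\tanh^{n-1}(S-\sigma)\ge\tanh^{2n}\sigma\,\tanh^{2n-2}a\ge\tanh^{4n-4}\sigma\,\tanh^2a.
\]
The last expression is the right side of \eqref{odd}. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}(b)]
Fix $t$, let $n=\lfloor t/T\rfloor$, and let $a,b$ now denote maximizers in the definition of $\Gamma_n(V)$. Let $\frac12\log Z$ be the step function that vanishes for $y<0$ and jumps by $a$ at $0$ and by $-b$ at $T$. Fix $0<\eta<(n+1)T-t$, and take $f_0=0$ and $g_0$ supported in $(T-\eta,T)$. The part of this wave that is in $[0,T]$ at time $t$ has been reflected exactly $\lceil n/2\rceil$ times at $0$ and $\lfloor n/2\rfloor$ times at $T$. By \eqref{jump},
\begin{equation}\label{slab}
E_{[0,T]}(t)=\Gamma_n(V)E.
\end{equation}

It remains to arrange \eqref{mean} and $Z_+=Z_-=1$. For $k\ge3$, let $\frac12\log Z_k$ vanish for $y<0$ and jump by $a/2$, $a/2$, $-b/2$, $-b/2$ at the points $0$, $T/k$, $T-T/k$, $T$. Define $\widetilde Z_k$ by multiplying the jump at $jT/k$ by $(-1)^j$. The jumps now cancel in pairs, so $\widetilde Z_k=1$ outside $[0,T]$, while $\Var(\log\widetilde Z_k;\R)=V$. Put $\lambda=\pi k/(2T)$, so that $e^{2i\lambda y}=(-1)^j$ at $y=jT/k$. By \eqref{system} and \eqref{jump}, the map
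\[
(f,g)\mapsto\big(e^{i\lambda(t-y)}f,\ e^{i\lambda(t+y)}g\big)
\]
takes solutions for $Z_k$ to solutions for $\widetilde Z_k$. It preserves all local energies.

Fix a two dimensional space of functions $g_0$ as above. For each $k$ it contains a unit vector whose image satisfies the linear condition \eqref{mean} for $\widetilde Z_k$. Since $Z_k\to Z$ almost everywhere, and strong convergence is uniform on the unit sphere of a finite dimensional space, Lemma \ref{l:approx} and \eqref{slab} show that the energies $E_{[0,T]}(t)$ of these solutions tend to $\Gamma_n(V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}(c)]
Let the data be supported in $J=[-L,T+L]$. The solution is outgoing from time $L$ on. For $t\ge2L$, whatever is outside $[0,T]$ at time $t-L$ has left $J$ by time $t$. Hence, by part (a) and \eqref{Gamma},
\[
E_J(t)\le E_{[0,T]}(t-L)\le\mathcal N(t-2L)E\le4e^{-2c(t-2L-T)}E.
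\]
Now apply Lemma \ref{l:limit}. The medium in the last assertion is the one in \eqref{slab} with $a=b=V/4$. In it, any data supported in $[0,T]$ have $E_{[0,T]}(nT)=e^{-2cnT}E$ for all $n$.
\end{proof}

\section{Wave decay for general perturbations}\label{s:decay}

We first study the solvability of \eqref{theta}. The equation decouples on the two sides of $y_0$, and by symmetry we argue on $y<y_0$. Write $m(y)=\mu(J_y)$.

\begin{lemma}\label{l:theta}
Fix $y_0\in\R$ and $c>0$. A solution of \eqref{theta} on either side of $y_0$ satisfies there
\begin{equation}\label{apriori}
c\int_{J_y}\sinh m\le\tanh\frac{\theta(y)}2\le e^{-2c|y-y_0|}.
\end{equation}
Conversely, \eqref{theta} has a solution if
\begin{equation}\label{small}
4c\int_\R e^{2c|y-y_0|}\sinh m(y)\,dy\le1.
\end{equation}
\end{lemma}

\begin{proof}
A solution $\theta$ is nondecreasing on $y<y_0$, and $\theta'\ge2c\sinh\theta$ almost everywhere. Where $\theta>0$, the function $\log\tanh(\theta/2)$ is therefore negative and nondecreasing, with derivative at least $2c$. This gives the second inequality in \eqref{apriori}. Next, $\phi=\theta-m$ is locally absolutely continuous, vanishes at $-\infty$, and obeys $\phi'=2c\sinh(m+\phi)\ge2ce^\phi\sinh m$. Hence
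\[
2c\int_{J_y}\sinh m\le1-e^{-\phi(y)}\le2\tanh(\theta(y)/2).
\]

Now assume \eqref{small}. Put $\rho(y)=4c\int_{-\infty}^ye^{2c(y-z)}\sinh m(z)\,dz$, so that $0\le\rho<1$, and let $\phi=2\artanh\rho$. Using $\cosh m\le1+\sinh m$,
\[
2c\sinh(m+\phi)=2c\,\frac{(1+\rho^2)\sinh m+2\rho\cosh m}{1-\rho^2}\le\frac{2(4c\sinh m+2c\rho)}{1-\rho^2}=\phi'.
\]
So $m+\phi$ is a supersolution of \eqref{theta}. The Picard iterates starting from zero increase and stay below it, and their limit is a solution.
\end{proof}

\begin{proposition}\label{p:decay}
Let $(\alpha,\beta)\in\mathcal M(\mu)$, and let $\theta$ solve \eqref{theta}. Given $\eta,R>0$, put
\[
\Theta(y)=\theta(y)+\eta e^{-2c|y-y_0|},\qquad K=\coth\Big(\frac12\inf_{0<|y-y_0|\le R+1}\Theta(y)\Big).
\]
Then solutions with data supported in $J=(y_0-R,y_0+R)$ satisfy
\[
E_J(t)\le K^2\exp(-2ce^{-\eta}t)\,E,\qquad t\ge0.
\]
\end{proposition}

\begin{proof}
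Translate so that $y_0=0$, and put $\tilde c=ce^{-\eta}$ and $\zeta=\eta e^{-2c|y|}$. We have
\[
\sinh\Theta\le e^\zeta\sinh\theta+\sinh\zeta\le e^\eta(\sinh\theta+\zeta).
\]
Therefore, as locally finite measures on $y<0$,
\begin{equation}\label{dTheta}
d\Theta=d\mu+2c(\sinh\theta+\zeta)\,dy\ge|d\log Z|+2\tilde c\sinh\Theta\,dy.
\end{equation}
The same holds for $-d\Theta$ on $y>0$.

We regularize on the two sides separately. Take $\psi_k\in C_0^\infty(0,1/k)$, nonnegative and with integral one. For $\pm y>0$ put
\[
\Theta_k(y)=\int\Theta(y\pm z)\psi_k(z)\,dz,\qquad\log Z_k(y)=\int\log Z(y\pm z)\psi_k(z)\,dz.
\]
These functions are smooth up to $0$ from each side, and $Z_k\to Z$ as in Lemma \ref{l:approx}. By \eqref{dTheta} and Jensen's inequality, $\mp\Theta_k'\ge|(\log Z_k)'|+2\tilde c\sinh\Theta_k$ for $\pm y>0$. Define
\[
r=\tanh(\Theta_k/2)\quad\text{for }y<0,\qquad r=\coth(\Theta_k/2)\quad\text{for }y>0.
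\]
On both sides $r'=\frac12|1-r^2||\Theta_k'|$ and $|1-r^2|\sinh\Theta_k=2r$. So \eqref{riccati} holds for $Z_k$, with $\tilde c$ in place of $c$.

For a strong solution in the medium $Z_k$ with data supported in $J$, put $\mathcal L(t)=\int(r^{-1}|f|^2+r|g|^2)\,dy$. This is finite, by finite speed of propagation. Integrating the inequality of Lemma \ref{l:riccati} over both half lines gives
\[
\frac{d\mathcal L}{dt}+2\tilde c\,\mathcal L\le\Phi(0^+)-\Phi(0^-),\qquad\Phi=r^{-1}|f|^2-r|g|^2.
\]
The right side is nonpositive, since $r(0^-)<1<r(0^+)$ and $|f|^2-|g|^2$ is continuous. As $K^{-1}\le r\le K$ on $J$, we conclude that $E_J(t)\le K\mathcal L(t)\le K^2e^{-2\tilde ct}E$. Finally, let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:measure}]
(a) There is an admissible number larger than $c$. In particular $\mu$ is finite near $\pm\infty$, so the limits $Z_\pm$ exist. Apply Proposition \ref{p:decay} with that number and with $\eta$ small, and then Lemma \ref{l:limit}.

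(b) Fix $c_1\in(c_*(\mu),c)$. Since $c_*(\mu)$ is finite, $\mu\ne0$. Let $\mu_k$ be the restrictions of $\mu$ to an increasing sequence of bounded Borel sets of finite positive measure whose union is $\R$.

Fix $k$ and $\gamma>0$, and put $m_k(y)=\mu_k(-\infty,y)$. Let $(u,v)$ solve
\[
u'=-\gamma e^{-m_k}v,\qquad v'=-\gamma e^{m_k}u,\qquad u=v=e^{-\gamma y}\ \text{ to the left of }\supp\mu_k.
\]
Then $(e^{m_k}u')'=\gamma^2e^{m_k}u$. Let $(-\infty,y_k^-(\gamma))$ be the maximal interval on which $u,v>0$. There $\phi=\log(u/v)$ satisfies
\begin{equation}\label{phi}
\phi'=2\gamma\sinh(m_k+\phi).
\end{equation}
By comparison with zero, $\phi\ge0$. Thus $\theta_k=m_k+\phi$ solves the left half of \eqref{theta} for $\mu_k$ and $\gamma$, with any finite $y_0\le y_k^-(\gamma)$. As $\theta_k\not\equiv0$ if $y_k^-(\gamma)=\infty$, the bound \eqref{apriori} forces $y_k^-(\gamma)<\infty$.

At $y_k^-(\gamma)$ we have $v=0<u$, because $u\ge v$ and the two cannot vanish together. To the right of this point $u$ increases and $v$ strictly decreases. So $v$ has exactly one zero and changes sign there, which implies that $y_k^-$ is continuous in $\gamma$. Also $y_k^-(\gamma)\to+\infty$ as $\gamma\to0$, since then $(u,v)\to(1,1)$ locally uniformly. The mirror image construction, starting from the right and using $\mu_k(y,\infty)$, gives a continuous function $y_k^+(\gamma)$ which tends to $-\infty$ as $\gamma\to0$.

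We claim that $y_k^-(c_1)<y_k^+(c_1)$ for some $k$. By comparison in \eqref{phi}, $\theta_k$ is nondecreasing in $k$. Since $\theta_k$ blows up at $y_k^-$, the points $y_k^-(c_1)$ are nonincreasing in $k$. Likewise the points $y_k^+(c_1)$ are nondecreasing. If the claim were false, some $y_0$ would lie in all the intervals $[y_k^+(c_1),y_k^-(c_1)]$. The corresponding solutions $\theta_k$ on $\R\setminus\{y_0\}$ would increase to a limit, which is finite by \eqref{apriori}. By monotone convergence $c_1$ would be admissible for $\mu$, a contradiction.

For such a $k$ there is therefore $\gamma\in(0,c_1)$ for which $y_k^-(\gamma)$ and $y_k^+(\gamma)$ have a common value $y_0$. Let $Z=e^{\mu_k(-\infty,y)}$ for $y<y_0$. For $y>y_0$, let $Z$ be the constant multiple of $e^{\mu_k(y,\infty)}$ that leaves no jump at $y_0$. Then $\alpha=\beta=Z$ belongs to $\mathcal M(\mu)$. Join the left and right solutions $u$ at $y_0$, multiplying one by a constant to make the result continuous. Since $Zu'$ vanishes at $y_0$ from both sides, $(Zu')'=\gamma^2Zu$ on $\R$.

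For large $L$, on each component of $\{|y|>L\}$ the impedance is constant and $u$ is a multiple of $e^{\gamma|y|}$. Let $\chi\in C^\infty(\R)$ equal $1$ on $(-\infty,L+1]$ and $0$ on $[L+2,\infty)$. Then
\[
w(y,t)=\chi(|y|-t)\,e^{-\gamma t}u(y)
\]
solves the wave equation for $t\ge0$ and has compactly supported data. Its energy in $[-L,L]$ is a positive multiple of $e^{-2\gamma t}$. As $\gamma<c$, decay at rate $c$ fails.

(c) If some $c$ is admissible, then \eqref{apriori} and $N\le m$ give \eqref{criterion} for every $\ep<2c$. Conversely, assume \eqref{criterion}. We may suppose $\mu\ne0$. The set of $y$ with $\mu(-\infty,y)\le\mu(y,\infty)$ is neither empty nor all of $\R$, for otherwise $N$ would tend to $\mu(\R)>0$ at one end of the line. It is thus a half line. Taking $y_0$ to be its endpoint, we have $m=N$ off $y_0$. So \eqref{small} holds for small $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tails}]
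Since $x\mapsto y$ is bi-Lipschitz, we may read both the hypotheses and the conclusions in the variable $y$. Fix $t>4$ and put $L=R+t/2$. Let $Z^L$ equal $Z$ on $(-L,L)$, extended by constants without creating jumps. By finite speed of propagation, the solutions for $Z$ and $Z^L$ agree everywhere up to time $t/2$, and hence agree on $(-R,R)$ at time $t$.

Take $y_0=0$, and let $\mu$ be $|d\log Z^L|$ plus unit masses at $\pm(R+2)$. Then $m\ge1$ for $0<|y|\le R+1$, and $m=0$ for $|y|\ge L$. Moreover $\sinh m(y)\le\tau(|y|)$, where $\tau$ is independent of $t$, bounded, and tends to zero at infinity. Apply Lemma \ref{l:theta} and Proposition \ref{p:decay}, and let $\eta\to0$. We obtain
\begin{equation}\label{implication}
8c\int_0^Le^{2cz}\tau(z)\,dz\le1\qquad\Longrightarrow\qquad\mathcal E_R(t)\le\coth^2(1/2)\,e^{-2ct}.
\end{equation}
For any fixed $M>0$, the hypothesis of \eqref{implication} holds with $c=M/L$ once $t$ is large. Hence $\limsup\mathcal E_R(t)\le\coth^2(1/2)e^{-4M}$, and the first assertion follows.

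Under \eqref{tail} we may take $\tau(z)=C(1+z)^{-\delta}$. Fix $\ep>0$, and for large $L$ define $c$ by $e^{2cL}=\ep L^\delta$. Then $c=O(L^{-1}\log L)$ and $cL\to\infty$. Split $c\int_0^Le^{2cz}\tau(z)\,dz$ at $1/c$ and $L/2$. The first part is at most $e^2c\int_0^{1/c}\tau=o(1)$. By convexity of $e^{2cz}z^{-\delta}$, the second is $O(cL(c^\delta+L^{-\delta/2}))=o(1)$. The third is at most $2^\delta C\ep$. So \eqref{implication} applies if $\ep$ is small and $t$ is large, and it gives $\mathcal E_R(t)=O(e^{-4c(L-R)})=O(t^{-2\delta})$.

For the last assertion, let $\frac12\log Z$ be the step function that jumps by $a_j=y_j^{-\delta}$ at integers $y_j$. Here $y_1=4$, and $y_j\ge4y_{j-1}$ will be chosen inductively. Then $Z$ is BV and \eqref{tail} holds. Take $g_0=0$, and $f_0$ of norm one and mean zero supported in $(0,1)$. At time $2y_j$, the solution on $(-1,0)$ is a finite sum over broken rays, with amplitudes given by \eqref{jump}. Of the rays that reach $y_j$, only the one that goes straight there and back is short enough to contribute. Its contribution has norm
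\[
\tanh a_j\prod_{i<j}\cosh^{-2}a_i\ge C^{-1}y_j^{-\delta},
\]
where $C$ depends only on $\delta$. The other rays sum to the solution for the medium with only the first $j-1$ jumps. That solution decays exponentially by Theorem \ref{t:sharp}, so we can choose $y_j$ large enough that its contribution has norm at most $(2C)^{-1}y_j^{-\delta}$. Then $\mathcal E_1(2y_j)\ge(2C)^{-2}y_j^{-2\delta}$ for all $j\ge2$.
\end{proof}

\appendix

\section{Continuous dependence on the impedance}

\begin{proof}[Proof of Lemma \ref{l:approx}]
By dominated convergence, $B_k^*\to B^*$ and $B_k^{-1}\to B^{-1}$ strongly. Given $F\in L^2$ and a choice of sign, write $(1\pm A)^{-1}F=B^{-1}\varphi$ with $\varphi\in H^1$. Then
\[
(1\pm A_k)B_k^{-1}\varphi=B_k^{-1}\varphi\pm B_k^*D\varphi\to F.
\]
Since $\|(1\pm A_k)^{-1}\|\le1$, it follows that $(1\pm A_k)^{-1}F\to(1\pm A)^{-1}F$. By Trotter's theorem \cite[Theorem VIII.21]{RS}, strong resolvent convergence of self-adjoint operators implies strong convergence of the unitary groups they generate. Apply this to $iA_k$ and $iA$.
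\end{proof}

\section{Identification of $w_\infty$}

\begin{proof}[Proof of Lemma \ref{l:limit}]
On $(-R,R)$, the $L^2$ norms of $\partial_tw$ and $w'$ are at most $Ce^{-ct}E^{1/2}$. Integrating in time, we see that $w(t)$ converges in $H^1(-R,R)$ to a constant $w_*$, and that \eqref{LED} holds with $w_*$ in place of $w_\infty$.

To compute $w_*$, for $0<\kappa\le1$ put $v_\kappa(z)=\kappa\int_0^\infty e^{-\kappa t}w(z/\kappa,t)\,dt$. The integral converges in $H^1(\R)$, because $\|w(t)\|_{H^1}=O(1+t)$. We have $v_\kappa(0)\to w_*$ as $\kappa\to0$. Taking the Laplace transform of the equation gives
\[
\int Z(z/\kappa)(v_\kappa\varphi+v_\kappa'\varphi')\,dz=\int Z(y)\big(\kappa w_0(y)+w_1(y)\big)\varphi(\kappa y)\,dy,\qquad\varphi\in H^1(\R).
\]
The right side is at most $C\|\varphi\|_{L^\infty}$ in absolute value. Taking $\varphi=\bar v_\kappa$ therefore shows that the $v_\kappa$ are bounded in $H^1$.

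Now take $\varphi=e^{-|z|}$. By Cauchy--Schwarz and dominated convergence, replacing $Z(z/\kappa)$ by $Z_\pm$ on $\pm z>0$ changes the left side by $o(1)$. After this replacement the left side equals $(Z_-+Z_+)v_\kappa(0)$. The right side tends to $\int Zw_1\,dy=\int\beta w_1\,dx$. Hence $w_*$ is given by \eqref{winfty}.
\end{proof}

\end{document}
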